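\documentclass[a4paper,reqno]{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand\R{{\mathbb R}}
\newcommand\cont{{\mathcal C}}
\newcommand\Ens{{\mathcal E}}
\newcommand\Bop{{\mathcal B}}
\newcommand\Gop{{\mathcal G}}
\newcommand\Sop{{\mathcal S}}
\newcommand\Rem{{\mathcal R}}
\newcommand\eps{\varepsilon}

\begin{document}
\title[Blowup on a compact set by two contractions]
{Blowup on any compact set for the nonlinear wave equation by two contraction arguments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of a theorem of Cazenave, Martel and Zhao: every nonempty
compact subset of $\R^N$ is the blow-up set of a finite energy solution of
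$\partial_{tt}u-\Delta u=|u|^{p-1}u$. The proof applies to all $N\ge1$ and all $p>1$.

Earlier constructions build an approximate solution order by order. We obtain it
in one step, by solving an ODE in a Sobolev space. This ODE is the wave equation
with its spatial part restricted to frequencies $|\xi|\lesssim1/s$, where $s$ is the
time to the blow-up surface. A second contraction, based on the standard linear
energy inequality, gives an exact solution.
\end{abstract}
\maketitle

\section{Introduction}
This note is concerned with the blow-up sets of solutions of the focusing wave equation
\begin{equation}\label{wave}
\partial_{tt}u-\Delta u=f(u),\qquad f(u)=|u|^{p-1}u,\qquad x\in\R^N,
\end{equation}
where $N\ge1$ and $p>1$. The model for the blowup is the space-independent solution
\begin{equation}\label{def:h}
h(t)=\kappa t^{-\alpha},\qquad \alpha=\frac2{p-1},\qquad \kappa^{p-1}=\alpha(\alpha+1).
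\end{equation}

Cazenave, Martel and Zhao \cite[Theorem~1.1]{CMZ1} showed that in the energy
subcritical range $(N-2)p<N+2$, any nonempty compact set is the blow-up set of a
finite energy solution. Our purpose is to give a simpler proof of their result. It
requires no upper bound on $p$, and it yields positive classical solutions.

\begin{thm}\label{TH:1}
Let $N\ge1$, $p>1$, and let $K\subset\R^N$ be compact and nonempty. For some
$\delta_0>0$, equation \eqref{wave} has a positive solution
$u\in\cont^2((0,\delta_0]\times\R^N)$ such that
$(u,\partial_tu)\in\cont((0,\delta_0];H^1(\R^N)\times L^2(\R^N))$ and the following hold.
\begin{itemize}
\item For every $x_0\in K$ and every $r>0$,
\begin{equation}\label{xK}
\lim_{t\downarrow0}\|u(t)\|_{L^2(B(x_0,r))}
=\lim_{t\downarrow0}\|\partial_tu(t)\|_{L^2(B(x_0,r))}=\infty.
\end{equation}
\item For every $x_0\notin K$, there is $r>0$ such that
\begin{equation}\label{xnotK}
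\sup_{0<t\le\delta_0}\left\{\|u(t)\|_{H^1(B(x_0,r))}
+\|\partial_tu(t)\|_{L^2(B(x_0,r))}\right\}<\infty.
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}\label{rk:rates}
The blow-up rates of \cite[Remark~1.2]{CMZ1} are also recovered. If $x_0\in K$,
$r>0$, $j\in\{0,1\}$ and $\mu<\alpha$, then as $t\downarrow0$,
\begin{equation}\label{rates}
t^{-\mu-j}\lesssim\|\partial_t^ju(t)\|_{L^2(B(x_0,r))}\lesssim t^{-\alpha-j}.
\end{equation}
This norm is comparable to $t^{-\alpha-j}$ if $K\cap B(x_0,r)$ has positive measure,
and it is $o(t^{-\alpha-j})$ otherwise.
\end{rem}

As in \cite{CMZ1}, the solution behaves near $K$ like $h(t+A(x))$, where $A\ge0$
has zero set $K$. We take $A$ small and use $s=t+A(x)$ as the time variable, so that
\eqref{wave} takes the form $\partial_{ss}V=\Bop V+f(V)$ with $\Bop$ a second order
operator. The difficulty is that the linearized potential $f'(h(s))$ is of size
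$s^{-2}$. Because of this, an approximate solution is useful only if its error
vanishes to a sufficiently high order at $s=0$.

We get such an approximate solution by solving \emph{exactly} the equation
\begin{equation}\label{trunc}
\partial_{ss}U=\Pi_s\Bop U+f(U),
\end{equation}
where $\Pi_s$ is the projection on the frequencies $\langle\xi\rangle\le\eta/s$ and
$\eta$ is a small constant. On these frequencies $\Bop$ is small compared with
$s^{-2}$ and loses no derivative. Thus \eqref{trunc} is a small perturbation of the
ODE $h''=f(h)$, and one contraction solves it in $H^n$, for any given large $n$. The
error in the true equation is the high frequency part of $\Bop U$. In a fixed lower
Sobolev norm, it is of size $s^{n-C}$, simply because $U-h$ takes its values in $H^n$. See
Section~\ref{sec:2}.

In Section~\ref{sec:3}, we remove the error by a second contraction. Integrating
$s^{M-2}$ twice produces the factor $1/(M(M-1))$, so for large $M$ the singular
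potential can be treated as a source term. In Section~\ref{sec:4}, we modify the
solution far from $K$ to make its energy finite. Besides the Sobolev embedding and
the algebra property of $H^m$, we use three textbook facts on the wave equation,
stated below as (F1), (F2) and (F3).

\begin{rem}
Theorem~\ref{TH:1} is closely related to the construction of solutions with a given
blow-up surface. That problem was treated by Fuchsian reduction, for particular
nonlinearities, by Kichenassamy and Littman \cite{KiLi} and Kichenassamy
\cite{Kibook}; see \cite{Kicontrol} for an application to compact blow-up sets.
Killip and Vi\c san \cite{KiVi} solved it for $N=1$ and all $p>1$, and deduced
blowup on any compact subset of $\R$. Local surfaces are prescribed in \cite{CMZ2}
for $N\le4$ and $(N-2)p\le N+2$. Recently, Kadar and Li \cite{KaLi} constructed local
solutions blowing up on a given space-like surface for all $N$ and $p$, and also
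proved uniqueness and stability results. In particular, the existence of local
singular solutions for supercritical powers is not new.

The constructions of \cite{CMZ1,CMZ2,KaLi,KiVi} all start from an approximate
solution computed order by order. It is given by an inductive sequence of
corrections, whose number depends on $p$, in \cite{CMZ1,CMZ2}, and by an expansion
in powers and logarithms in \cite{KaLi,KiVi}. The exact solution is then obtained
from weighted energy estimates and a limiting argument in \cite{CMZ1,CMZ2,KaLi}, and
from a contraction based on Bessel kernel estimates in \cite{KiVi}. The present
proof has no expansion, no induction on the order, no energy functional adapted to
the singular potential and no compactness argument. On the other hand, it does not
provide the finer asymptotics found in \cite{KaLi}.

Several ingredients are borrowed. The profile $h(t+A)$ and the operator
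\eqref{def:G} appear in \cite{CMZ1}, and the change of variable is the one used in
\cite{CMZ2,KaLi}. Correcting a very accurate ansatz by a remainder that vanishes to
high order is the scheme of \cite{KaLi,KiVi}. Our first contraction is of
Lyapunov--Perron type. Smoothing operators whose scale varies with time go back to
Nash \cite{Nash}, and the threshold $|\xi|\sim1/s$ is familiar for linear equations
with potential $s^{-2}$, see for instance \cite[Section~4]{KiVi}. What we have not
found in the literature is the use of \eqref{trunc} in place of the expansion.
\end{rem}

\subsection*{Notation}
All functions are real-valued. We set $\langle\xi\rangle=(1+|\xi|^2)^{1/2}$, and
$\|\varphi\|_m=\|\langle\xi\rangle^m\widehat\varphi\|_{L^2}$ is the norm of
$H^m=H^m(\R^N)$. We fix an integer $k>\frac N2+1$, so that the elements of $H^{k-1}$
are bounded and continuous. Constants denoted by $C$, or implicit in $\lesssim$, never
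depend on $s$, $t$ or $x$. In Sections~\ref{sec:2} and~\ref{sec:3}, they do not
depend on the small parameter $\eps$ either.

\section{The blow-up ansatz}\label{sec:2}

\subsection{Change of variable}
Fix $R$ such that $K\subset B(0,R)$, and a smooth function $Z:\R^N\to[0,1]$ with
zero set $K$ and equal to $1$ for $|x|\ge R$. (Write $\R^N\setminus K$ as a countable
union of open balls, add up the corresponding bump functions with rapidly decreasing
positive coefficients, and interpolate with $1$ away from $K$.) For $0<\eps\le\frac12$, let
\[
A=\eps\exp(1-1/Z)\quad\text{on }\R^N\setminus K,\qquad A=0\quad\text{on }K.
\]
Then $A$ is smooth, $0\le A\le\eps$, its zero set is $K$, and $A=\eps$ for
$|x|\ge R$. Moreover, $\nabla A$ is $\eps$ times a fixed element of $\cont_c^\infty$.
Since $Z$ is Lipschitz,
\begin{equation}\label{flat}
A(x)\le C_\ell|x-x_0|^\ell\qquad\text{for all $x_0\in K$, $x\in\R^N$ and $\ell\ge1$.}
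\end{equation}
By the chain rule, $u(t,x)=V(t+A(x),x)$ solves \eqref{wave} if and only if $V(s,x)$ solves
\begin{equation}\label{eq:V}
LV=f(V),\qquad L=\partial_{ss}-\Bop,\qquad
\Bop=\Delta+2\nabla A\cdot\nabla\partial_s+(\Delta A)\partial_s+|\nabla A|^2\partial_{ss}.
\end{equation}
In this section and the next, $0<s\le1$ and $h$ stands for $h(s)$.

\subsection{Linearization of the ODE}
We have $f'(h)=(\alpha+1)(\alpha+2)s^{-2}$. The equation $w''=f'(h)w$ therefore has
the solutions $s^{-\alpha-1}$ and $s^{\alpha+2}$, whose Wronskian is $2\alpha+3$. Set
\begin{equation}\label{def:G}
\Gop F(s)=-\frac1{2\alpha+3}\left(s^{-\alpha-1}\int_0^s\sigma^{\alpha+2}F(\sigma)\,d\sigma
+s^{\alpha+2}\int_s^1\sigma^{-\alpha-1}F(\sigma)\,d\sigma\right).
\end{equation}
Given an integer $n$, let $Y$ be the Banach space of those $w\in\cont^2((0,1];H^n)$ for which
\[
\|w\|_Y=\sup_{0<s\le1}\ \sum_{j=0}^2s^{\alpha+j}\|\partial_s^jw(s)\|_n<\infty.
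\]
If $F\in\cont((0,1];H^n)$ and $\|F(s)\|_n\le Ds^{-\alpha-2}$, then the two integrals
in \eqref{def:G} have norms at most $Ds$ and $Ds^{-2\alpha-2}$. Differentiating
\eqref{def:G}, we see that $w=\Gop F$ satisfies
\begin{equation}\label{green}
\partial_{ss}w=f'(h)w+F,\qquad \|w\|_Y\le CD.
\end{equation}

The only nonlinear estimate needed for the two contractions concerns the remainder
\[
\Rem(w)=f(h+w)-f(h)-f'(h)w.
\]

\begin{lem}\label{le:R}
For every integer $m>\frac N2$, there are $\rho_m,\Gamma_m>0$ with the following
property. If $0<\rho\le\rho_m$ and $\|w_1\|_m,\|w_2\|_m\le\rho s^{-\alpha}$, then
\[
\|\Rem(w_1)-\Rem(w_2)\|_m\le\Gamma_m\,\rho\,s^{-2}\|w_1-w_2\|_m.
\]
\end{lem}

\begin{proof}
Let $c$ be such that $\|\varphi\|_{L^\infty}\le c\|\varphi\|_m$ and
$\|\varphi\psi\|_m\le c\|\varphi\|_m\|\psi\|_m$, and let $\rho_m=\kappa/(2c)$. The
functions $z_i=w_i/h$ satisfy $|z_i|\le c\|z_i\|_m\le c\rho/\kappa\le\frac12$. Hence
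\[
\Rem(w_i)=\alpha(\alpha+1)s^{-2}h\sum_{j\ge2}\binom pj z_i^j,\qquad
\|z_1^j-z_2^j\|_m\le j\,2^{2-j}\,\frac{c\rho}\kappa\,\|z_1-z_2\|_m\quad(j\ge2).
\]
The result follows, since $\sum_j j2^{-j}|\binom pj|<\infty$.
\end{proof}

The series also shows that $\Rem(w(s))$ is continuous in $s$ with values in $H^m$
whenever $w(s)$ is, provided $\|w(s)\|_m\le\rho_ms^{-\alpha}$.

\subsection{Construction of the ansatz}

\begin{prop}\label{pr:1}
Let $M\ge3$. For all sufficiently small $\eps$, there exists
$w\in\cont^2((0,1];H^{k+1})$ such that, with $U=h+w$, the error $\Ens=LU-f(U)$
belongs to $\cont((0,1];H^k)$ and
\begin{equation}\label{ansatz}
\|w(s)\|_{k+1}+s\|\partial_sw(s)\|_k\le C\eps s^{-\alpha},\qquad
\|\Ens(s)\|_k\le C\eps s^{M-2}.
\end{equation}
\end{prop}

\begin{proof}
Fix an integer $n\ge k+M+\alpha+2$. For $0<\eta\le\min(1,\rho_n)$, let $\Pi_s$ be the
Fourier multiplier by the indicator function of $\{\langle\xi\rangle\le\eta/s\}$. For
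all $m$ and all $j\ge0$,
\begin{equation}\label{bern}
\|\Pi_s\varphi\|_m\le(\eta/s)^j\|\varphi\|_{m-j},\qquad
\|(1-\Pi_s)\varphi\|_m\le(s/\eta)^j\|\varphi\|_{m+j}.
\end{equation}
By dominated convergence, $s\mapsto\Pi_s$ is strongly continuous from $H^{n-2}$ to
$H^n$. Until $\eta$ is fixed, the constants below are independent of it.

For $w\in Y$, the terms of $\Bop(h+w)$ satisfy
\begin{equation}\label{terms}
\begin{aligned}
\|\Delta w\|_{n-2}&\le s^{-\alpha}\|w\|_Y,\\
\|\nabla A\cdot\nabla\partial_sw\|_{n-1}&\lesssim\eps s^{-\alpha-1}\|w\|_Y,\\
\|(\Delta A)\partial_sw+|\nabla A|^2\partial_{ss}w\|_n&\lesssim\eps s^{-\alpha-2}\|w\|_Y,\\
\|\Bop h\|_n=\|(\Delta A)h'+|\nabla A|^2h''\|_n&\lesssim\eps s^{-\alpha-2}.
\end{aligned}
\end{equation}
Applying the first inequality of \eqref{bern} with $j=2,1,0,0$ respectively, we find
\begin{equation}\label{low}
\|\Pi_s\Bop w\|_n\lesssim(\eta+\eps)s^{-\alpha-2}\|w\|_Y,\qquad
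\|\Pi_s\Bop h\|_n\lesssim\eps s^{-\alpha-2}.
\end{equation}
On the ball $\{\|w\|_Y\le\eta\}$, define
\[
\Phi(w)=\Gop\big[\Pi_s\Bop(h+w)+\Rem(w)\big].
\]
It follows from \eqref{green}, \eqref{low} and Lemma~\ref{le:R} with $m=n$, $\rho=\eta$ that
\[
\|\Phi(0)\|_Y\le C\eps,\qquad
\|\Phi(w_1)-\Phi(w_2)\|_Y\le C(\eta+\eps)\|w_1-w_2\|_Y.
\]
We now fix $\eta$ such that $C\eta\le\frac14$. For small $\eps$, the map $\Phi$ sends
the ball into itself and is $\frac12$-Lipschitz. Its fixed point satisfies
$\|w\|_Y\le2\|\Phi(0)\|_Y\lesssim\eps$, which gives the first estimate in \eqref{ansatz}.

By \eqref{green} and $h''=f(h)$, the function $U=h+w$ solves \eqref{trunc}. In other
words, $\Ens=-(1-\Pi_s)\Bop U$. The second inequality of \eqref{bern} and
\eqref{terms} yield
\[
\|\Ens\|_k\le(s/\eta)^{n-2-k}\|\Bop U\|_{n-2}\lesssim\eps s^{n-k-\alpha-4}\le\eps s^{M-2}.
\qedhere
\]
\end{proof}

\begin{rem}
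The operator $\Gop$ is only used for functions $w$ of size $s^{-\alpha}$, a rate
strictly between those of the two homogeneous solutions. For this reason, the
resonance at the power $s^{\alpha+2}$, which is the source of the logarithms in
\cite{KaLi,KiVi}, never has to be considered.
\end{rem}

\section{Correction of the ansatz}\label{sec:3}
The operator $L$ has smooth coefficients, and it differs from $\partial_{ss}-\Delta$
by terms whose coefficients are $O(\eps)$ together with all their derivatives. We
may therefore use the standard linear theory, see \cite[Section~6.3]{Hormander} or
\cite[Chapter~I]{Sogge}.

\begin{itemize}
\item[(F1)] There is a constant $C_0$ such that for all small $\eps$ and all
$G\in\cont([0,1];H^k)$, the problem $Lv=G$, $v(0)=\partial_sv(0)=0$ has a unique
solution $v=\Sop G$ in $\cont([0,1];H^{k+1})\cap\cont^1([0,1];H^k)$, and
\[
\|v(s)\|_{k+1}+\|\partial_sv(s)\|_k\le C_0\int_0^s\|G(\sigma)\|_k\,d\sigma.
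\]
\end{itemize}
The estimate comes from the identity
$\frac d{ds}\int\{(1-|\nabla A|^2)(\partial_sv)^2+|\nabla v|^2\}=2\int\partial_sv\,Lv$,
applied to the space derivatives of $v$, and from Gronwall's lemma. It involves only
upper bounds on finitely many derivatives of $A$, so $C_0$ is independent of $\eps$.

\begin{prop}\label{pr:2}
For all sufficiently small $\eps$, equation \eqref{eq:V} has a solution
$V\in\cont^2((0,1]\times\R^N)$ such that
\begin{equation}\label{exact}
\|V(s)-h(s)\|_{k+1}+s\|\partial_sV(s)-h'(s)\|_k\le C\eps s^{-\alpha}.
\end{equation}
\end{prop}

\begin{proof}
Let $\Lambda=(\alpha+1)(\alpha+2)+\Gamma_k\rho_k$. Since $C_0$ and $\Lambda$ are
independent of the ansatz, we may first fix $M\ge3$ such that
\[
M(M-1)\ge2C_0\Lambda,
\]
and then take $U=h+w$ and $\Ens$ from Proposition~\ref{pr:1}. Let $X$ be the Banach
space of those $v\in\cont((0,1];H^k)$ for which
$\|v\|_X=\sup_{0<s\le1}s^{-M}\|v(s)\|_k<\infty$.

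If $G\in\cont((0,1];H^k)$ and $\|G(s)\|_k\le Ds^{M-2}$, then $G$ extends continuously
to $s=0$, and (F1) gives $\|\partial_s\Sop G(s)\|_k\le C_0Ds^{M-1}/(M-1)$. Integrating
once more,
\begin{equation}\label{gain}
\|\Sop G\|_X\le\frac{C_0D}{M(M-1)}\le\frac D{2\Lambda}.
\end{equation}
On the ball $\{\|v\|_X\le\rho_k/2\}$, define
\[
\Psi(v)=\Sop\big[f(U+v)-f(U)-\Ens\big].
\]
For small $\eps$ and $v$ in this ball, we have $\|w+v\|_k\le\rho_ks^{-\alpha}$ by
\eqref{ansatz}. Since $f(U+v)=f(h)+f'(h)(w+v)+\Rem(w+v)$, Lemma~\ref{le:R} implies
\[
\|f(U+v_1)-f(U+v_2)\|_k\le\Lambda s^{-2}\|v_1-v_2\|_k\le\Lambda s^{M-2}\|v_1-v_2\|_X.
\]
By \eqref{gain} and \eqref{ansatz}, $\Psi$ is $\frac12$-Lipschitz and
$\|\Psi(0)\|_X\lesssim\eps$. Thus, for small $\eps$, it sends the ball into itself
and has a fixed point $v$, with $\|v\|_X\lesssim\eps$.

The function $V=U+v$ solves \eqref{eq:V}. We have $\|Lv\|_k\lesssim\eps$, so (F1)
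gives $\|v\|_{k+1}+\|\partial_sv\|_k\lesssim\eps$, and \eqref{exact} follows from
\eqref{ansatz}. Finally, solving the equation for $\partial_{ss}v$ shows that
$\partial_{ss}v\in\cont((0,1];H^{k-1})$. By the Sobolev embedding, $V$ is of class
$\cont^2$.
\end{proof}

\section{End of the proof of Theorem~\ref{TH:1}}\label{sec:4}
We now fix $\eps\le\frac12$ so small that \eqref{exact} implies $|V-h|\le\frac12h$ and
$|\partial_sV-h'|\le\frac12|h'|$. The function
\[
\widetilde u(t,x)=V(t+A(x),x)
\]
is a positive $\cont^2$ solution of \eqref{wave} on $\{0<t+A(x)\le1\}$. This set
contains both $(0,\frac12]\times\R^N$ and $[0,\frac12]\times\{|x|\ge R\}$. On it, we
have by \eqref{exact}
\begin{equation}\label{point}
\widetilde u\approx(t+A)^{-\alpha},\qquad
-\partial_t\widetilde u\approx(t+A)^{-\alpha-1},\qquad
|\nabla\widetilde u|\lesssim(t+A)^{-\alpha-1},
\end{equation}
where $\approx$ denotes a two-sided bound with positive constants.

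It remains to make the solution decay as $|x|\to\infty$. We change the data at $t=0$,
far from $K$, and solve for $t>0$. As the modification is made at the blow-up time
itself, any existence time will do. We use two more classical facts, see
\cite[Section~6.4]{Hormander} or \cite[Chapter~I]{Sogge}.

\begin{itemize}
\item[(F2)] Let $g\in\cont^\infty(\R)$ with $g(0)=0$, and let $D>0$. There are
$\delta,C>0$ such that for every $\lambda\in[0,1]$ and all data of norm at most $D$
in $H^{k+1}\times H^k$, the equation $\partial_{tt}z-\Delta z=\lambda g(z)$ has a
$\cont^2$ solution on $[0,\delta]\times\R^N$ with these data, and
$|z|+|\nabla_{t,x}z|\le C$. (This is Picard iteration, $z\mapsto g(z)$ being Lipschitz
on bounded subsets of $H^k$.)
\item[(F3)] Two $\cont^2$ solutions of \eqref{wave} on a cone
$\{(t,x):0\le t\le t_1-|x-x_1|\}$ coincide if they have the same Cauchy data on its base.
\end{itemize}

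Since $f$ need not be smooth at $0$, we keep the data positive.

\begin{lem}\label{le:ext}
Let $(y_0,y_1)\in H^{k+1}\times H^k$ be such that $y_0>0$ on $\R^N$ and
$(y_0,y_1)=(e^{-|x|},0)$ for large $|x|$. For some $\delta_0\in(0,\frac12]$, equation
\eqref{wave} has a positive solution $y\in\cont^2([0,\delta_0]\times\R^N)$ with these
data, and $|y|+|\nabla_{t,x}y|\lesssim e^{-|x|}$.
\end{lem}

\begin{proof}
Let $\chi\in\cont_c^\infty(\R^N)$ be equal to $1$ on $B(0,2)$. The pairs
$e^{|b|}\chi(\cdot-b)(y_0,y_1)$, for $b\in\R^N$, form a bounded subset of
$H^{k+1}\times H^k$. Moreover, $e^{|b|}y_0\ge2c$ on $B(b,2)$, for some $c>0$
independent of $b$. Choose $g\in\cont^\infty(\R)$ with $g(0)=0$ and $g=f$ on
$[c,\infty)$, and let $z_b$ be the solution given by (F2) for these data and
$\lambda=e^{-(p-1)|b|}$.

As $\partial_tz_b$ is uniformly bounded, there is $\delta_0\in(0,\frac12]$,
independent of $b$, such that $z_b\ge c$ on $[0,\delta_0]\times B(b,2)$. On this
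cylinder, $e^{-|b|}z_b$ solves \eqref{wave} with data $(y_0,y_1)$. By (F3), the
restrictions of these functions to the cylinders $[0,\delta_0]\times B(b,1)$ agree
where they overlap. They define the required solution $y$.
\end{proof}

Let $\zeta\in\cont_c^\infty(\R^N)$ satisfy $0\le\zeta\le1$ and $\zeta=1$ for
$|x|\le R+3$. We apply Lemma~\ref{le:ext} to
\[
y_0=\zeta V(\eps,\cdot)+(1-\zeta)e^{-|x|},\qquad y_1=\zeta\,\partial_sV(\eps,\cdot).
\]
For $R\le|x|\le R+3$, we have $A=\eps$, so these are the data of $\widetilde u$ at
$t=0$. By (F3), $y=\widetilde u$ on $[0,\delta_0]\times\{R+1\le|x|\le R+2\}$. Therefore
\[
u=\widetilde u\quad\text{for }|x|\le R+2,\qquad u=y\quad\text{for }|x|\ge R+1
\]
defines a positive $\cont^2$ solution of \eqref{wave} on $(0,\delta_0]\times\R^N$. By
the exponential bound on $y$ and dominated convergence,
$(u,\partial_tu)\in\cont((0,\delta_0];H^1\times L^2)$.

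Let $x_0\notin K$, and choose $r>0$ such that $A$ has a positive lower bound on
$B(x_0,r)$. By \eqref{point} and Lemma~\ref{le:ext}, $u$ and $\nabla_{t,x}u$ are
bounded on $(0,\delta_0]\times B(x_0,r)$. This proves \eqref{xnotK}.

Let $x_0\in K$, $r>0$, $j\in\{0,1\}$ and $\ell\ge1$. For small $t$, the ball
$B(x_0,t^{1/\ell})$ is contained in $B(x_0,r)\cap B(0,R+2)$. On this ball,
$t+A\lesssim t$ by \eqref{flat}. Hence, by \eqref{point},
\[
\|\partial_t^ju(t)\|_{L^2(B(x_0,r))}\gtrsim t^{-\alpha-j+\frac N{2\ell}}.
\]
Taking $\ell>N/(2\alpha)$ gives \eqref{xK}, and Theorem~\ref{TH:1} is proved.

Since $\ell$ is arbitrary, we have also obtained the lower bound in \eqref{rates}.
The other assertions of Remark~\ref{rk:rates} follow from \eqref{point} and the
boundedness of $y$ and $\partial_ty$, because $t/(t+A)$ is at most $1$ and converges
pointwise to the indicator function of $K$ as $t\downarrow0$.

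\begin{thebibliography}{99}

\bibitem{CMZ1} Cazenave T., Martel Y. and Zhao L.,
Solutions blowing up on any given compact set for the energy subcritical wave equation,
J. Differential Equations \textbf{268} (2020), 680--706. arXiv:1812.03949.

\bibitem{CMZ2} Cazenave T., Martel Y. and Zhao L.,
Solutions with prescribed local blow-up surface for the nonlinear wave equation,
Adv. Nonlinear Stud. \textbf{19} (2019), no.~4, 639--675. arXiv:1904.03893.

\bibitem{Hormander} H\"ormander L.,
\emph{Lectures on nonlinear hyperbolic differential equations.}
Math\'ematiques \& Applications \textbf{26}, Springer, Berlin, 1997.

\bibitem{KaLi} Kadar I. and Li W.,
Scattering and stability for ODE-type blow-up surfaces for focusing nonlinear wave equations.
arXiv:2602.02715.

\bibitem{Kibook} Kichenassamy S.,
\emph{Fuchsian reduction. Applications to geometry, cosmology, and mathematical physics.}
Progress in Nonlinear Differential Equations and their Applications \textbf{71},
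Birkh\"auser, Boston, 2007.

\bibitem{Kicontrol} Kichenassamy S.,
Control of blow-up singularities for nonlinear wave equations,
Evol. Equ. Control Theory \textbf{2} (2013), no.~4, 669--677.

\bibitem{KiLi} Kichenassamy S. and Littman W.,
Blow-up surfaces for nonlinear wave equations, I and II,
Comm. Partial Differential Equations \textbf{18} (1993), 431--452 and 1869--1899.

\bibitem{KiVi} Killip R. and Vi\c san M.,
Smooth solutions to the nonlinear wave equation can blow up on Cantor sets.
arXiv:1103.5257.

\bibitem{Nash} Nash J.,
The imbedding problem for Riemannian manifolds,
Ann. of Math. (2) \textbf{63} (1956), 20--63.

\bibitem{Sogge} Sogge C. D.,
\emph{Lectures on non-linear wave equations.}
Second edition, International Press, Boston, 2008.

\end{thebibliography}
\end{document}
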